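\documentclass[onecolumn,amsmath,amssymb,aps]{revtex4-2}

\begin{document}

\title{Two extra dimensions, and not one, as the static origin of rotation in 4-D stationary and axisymmetric solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Space-time-matter gravity seeks the origin of four-dimensional physics in an empty space of higher dimension. It has been proposed that the rotation of a stationary and axisymmetric vacuum solution can be traced in this way to a static five-dimensional metric. We determine how far this idea holds.

We first solve the proposed identification of metric functions for all solutions with a regular axis. Up to scale it yields a single rotating solution, which has NUT charge and no mass.

We then ask that the 4-D space-time be a submanifold of a static Einstein space, to which its two symmetries extend and in which they commute with the static one. In five dimensions this forces the rotation to vanish, for arbitrary cosmological constants and without any asymptotic or junction condition. In six dimensions such an embedding always exists, and its Cauchy data are given globally in closed form. The least dimension of such a static bulk is therefore exactly six for every rotating solution, including Kerr and Kerr--(anti-)de Sitter.
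\end{abstract}

\maketitle

\section{Introduction}

In \cite{HP} Hern\'andez-Pastora proposed a correspondence between the static and axisymmetric 5-D metrics of space-time-matter (STM) gravity \cite{HP0} and the stationary and axisymmetric 4-D vacuum metrics, and concluded that rotation is an effect of the fifth coordinate. The correspondence identifies metric functions of the two line elements. It is not determined there which 4-D solutions are reached, and none is exhibited as a submanifold of the 5-D space.

Here we answer both questions and find the number of dimensions that the mechanism needs. The identification of \cite{HP} reaches just one rotating solution with a regular axis, up to scale (Theorem 1). No rotating solution is induced on a hypersurface of a static 5-D Einstein space compatibly with its symmetries (Theorem 2). Every one of them is induced in this way by a static 6-D Einstein space (Theorem 3).

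Other links between static and rotating metrics are known. They include Bonnor's transformation and its Kaluza-Klein version \cite{bonnor}, and the sigma-model technique of Cl\'ement, recently extended to five dimensions \cite{clement}. These map solutions to solutions, and do not realize one space-time inside another. The Campbell-Magaard theorem and its extension to Einstein spaces \cite{campbell,DR} do give a local embedding with one extra dimension, but the bulk need not be static. Flat bulks are expensive: five dimensions are excluded by Kasner's theorem \cite{kasner}, and the explicit global embedding of Kerr found by Markov and Sheykin uses twelve \cite{MS}.

The closest obstructions that we know are those of Chamblin, Hawking and Reall and of Kodama \cite{kodama}. They concern branes obeying the vacuum junction condition in static bulks with spherical, planar or hyperbolic symmetry. Theorem 2 imposes no condition on the extrinsic curvature, and it assumes only three commuting Killing vectors, as many as the 5-D metrics of \cite{HP} have.

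\section{The field equations in four, five and six dimensions}

Let $\mathbb V_4$ be a connected space-time with a real analytic metric $g$ satisfying $R_{\alpha\beta}=\lambda_4 g_{\alpha\beta}$. Analyticity is automatic for stationary vacuum metrics \cite{MzH}. We call $\mathbb V_4$ \emph{stationary and axisymmetric} if it has commuting Killing vectors $\xi$ and $\eta$, where $\eta$ generates rotations about a non-empty regular axis and $\xi$ is timelike at some point of that axis. Near such a point the circularity theorem \cite{carter} gives
\begin{equation}
g=-N^2dt^2+X(d\varphi-\Omega\,dt)^2+q,\qquad \xi=\partial_t,\quad \eta=\partial_\varphi ,
\label{g4}
\end{equation}
where $q$ is the metric of the 2-D space of orbits. Let $r$ be the distance to the axis and $\zeta$ the arc length along it. Then $N$, $\Omega$ and $X/r^2$ are analytic functions of $(r^2,\zeta)$, and $X/r^2=1$ on the axis.

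We say that $\mathbb V_4$ \emph{rotates} if $\Omega$ is not constant. When $\Omega$ is constant, $\xi+\Omega\eta$ is hypersurface orthogonal and the metric is static.

Consider any Einstein metric $G_{ab}dx^adx^b+q$ with constant $\lambda$, where $G$ depends only on the two coordinates of $q$. Its field equations along the Killing directions are \cite{ER}
\begin{equation}
\nabla\cdot(P\,G^{-1}\nabla G)=-2\lambda P\,\mathbb I,\qquad P=|\det G|^{1/2}.
\label{block}
\end{equation}
For (\ref{g4}) we put $J=N\sqrt X$, $y=N^2/X$ and $\mathcal D_4f=J^{-1}\nabla\cdot(J\nabla f)$, and obtain
\begin{equation}
\nabla\cdot\Big(\frac Jy\nabla\Omega\Big)=0,\qquad
\mathcal D_4\ln N^2=-2\lambda_4+\frac{|\nabla\Omega|^2}{y},\qquad
\mathcal D_4\ln X=-2\lambda_4-\frac{|\nabla\Omega|^2}{y}.
\label{eq4}
\end{equation}
We shall also meet static 5-D metrics
\begin{equation}
\hat g=-V^2ds^2+L^2dt^2+X(d\varphi-\Omega\,dt)^2+\tilde q .
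\label{g5}
\end{equation}
For these we put $P=VL\sqrt X$, $\tilde y=L^2/X$ and $\mathcal D_5f=P^{-1}\tilde\nabla\cdot(P\tilde\nabla f)$, where $\tilde\nabla$ refers to $\tilde q$. Then
\begin{equation}
\begin{gathered}
\tilde\nabla\cdot\Big(\frac P{\tilde y}\tilde\nabla\Omega\Big)=0,\qquad \mathcal D_5\ln V^2=-2\lambda_5,\\
\mathcal D_5\ln L^2=-2\lambda_5-\frac{|\tilde\nabla\Omega|^2}{\tilde y},\qquad
\mathcal D_5\ln X=-2\lambda_5+\frac{|\tilde\nabla\Omega|^2}{\tilde y}.
\end{gathered}
\label{eq5}
\end{equation}

\medskip
\noindent{\bf Lemma 1.} {\it If $\mathbb V_4$ rotates, then $\Omega$ is not constant on any segment of the axis where (\ref{g4}) holds. Near an axis point with $\Omega_\zeta\ne0$ one has $dy\wedge d\Omega\neq0$ for $r>0$.}

\noindent{\bf Proof:} The first equation of (\ref{eq4}) reads
\[
\partial_r(r^3w_1\Omega_r)+r^3\partial_\zeta(w_2\Omega_\zeta)=0,
\]
with $w_1,w_2$ positive and analytic. If $\Omega=\mathrm{const}+\Omega_n(\zeta)r^n+\dots$ with $n\ge1$, its lowest order gives $n(n+2)\Omega_n=0$. Hence $\Omega$ is constant as soon as it is constant on the axis. The second claim follows from $d(1/y)=2N^{-2}r\,dr+O(r^2)$ and $d\Omega=\Omega_\zeta\,d\zeta+O(r)$. \hfill$\Box$

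\subsection{The twist potential $W$}
\label{secW}

In this subsection $\lambda_4=\lambda_5=0$. The line elements compared in \cite{HP} are
\begin{align}
g&=-e^{2\sigma}(dt-\omega\,d\varphi)^2+e^{2\Gamma-2\sigma}(d\rho^2+dz^2)+J^2e^{-2\sigma}d\varphi^2,\label{HP4}\\
\hat g&=-e^{2\sigma}dt^2+e^{2\gamma-2\sigma}(d\rho^2+dz^2)+E^2e^{-2\sigma}d\varphi^2+\epsilon\phi^2d\mu^2,\label{HP5}
\end{align}
with $\epsilon=\pm1$. They are identified by taking the same $\sigma$, together with $J=E$ and $\Gamma=\gamma+\Lambda$. We leave $\Lambda$ free and do not impose the special form of $\gamma$ used in \cite{HP}, which can only enlarge the set of solutions.

Since $J$ is harmonic, we may take $J=E=\rho$. By (\ref{block}), the logarithms of $e^\sigma$, $\rho e^{-\sigma}$ and $|\phi|$ all solve $\nabla\cdot(\rho\phi\nabla f)=0$. The sum of the first two equations gives $\phi_\rho=0$, and the third then gives $\phi_{zz}=0$. So either $\phi$ is constant, or we may set $\phi=z>0$.

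Put $u=2\sigma$ and define $W$ by $\omega_z=\rho e^{-2u}W_\rho$, $\omega_\rho=-\rho e^{-2u}W_z$. With $\triangle=\partial_\rho^2+\rho^{-1}\partial_\rho+\partial_z^2$, the 4-D equations are
\[
\triangle u=-e^{-2u}|\nabla W|^2,\qquad \triangle W=2\nabla u\cdot\nabla W .
\]
If $\phi$ is constant, the 5-D equation $\triangle u=0$ makes $W$ constant and there is no rotation. If $\phi=z$, the two sets of equations together are equivalent to
\begin{equation}
\triangle u+\frac kz u_z=0,\qquad \triangle W=2\nabla u\cdot\nabla W,\qquad |\nabla W|^2=\frac kz\,e^{2u}u_z ,
\label{sys}
\end{equation}
with $k=1$. The equation for $\sigma$ printed in \cite{HP,HP0} corresponds to $k=-1$, which disagrees with (\ref{block}). We keep $k=\pm1$ so as to cover both signs.

Near a regular axis we can expand $u=u_0(z)+u_1(z)\rho^2+\dots$ and $W=W_0(z)+W_1(z)\rho^2+\dots$. Since $e^u\omega=-X\Omega$, we have $w\equiv W_0'=2\Omega$ on the axis. By Lemma 1, a rotating solution has an interval on which both $w$ and $m\equiv w'/w$ are non-zero. Put $a=u_0'$. At order $\rho^0$ the last equation of (\ref{sys}) gives
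\begin{equation}
w^2=\frac kz\,e^{2u_0}a,\qquad\text{hence}\qquad a'=a\Big(2m-2a+\frac1z\Big).
\label{ord0}
\end{equation}
The first two equations give
\[
4u_1=-aF,\qquad 4W_1=w(2a-m),\qquad F\equiv 2m-2a+\frac{k+1}{z}.
\]
At order $\rho^2$ the last equation is $2W_1'/w+4W_1^2/w^2=2u_1+u_1'/a$, that is,
\[
4a^2-m^2+4a'-2m'=-F\Big(2m+\frac1z\Big)-F' .
\]
On substituting $F$ and $a'$, the terms containing $a$ or $m'$ cancel, and what remains is
\begin{equation}
m\Big(3m+\frac{2(k+2)}{z}\Big)=0 .
\label{factor}
\end{equation}
A rotating solution therefore has $\Omega\propto z^{-2(k+2)/3}$ on the axis.

For $k=1$ we get $w\propto z^{-2}$, and (\ref{ord0}) can be integrated. Up to the trivial changes $(e^u,W)\to(Ce^u,\pm CW+C')$, the result is
\begin{equation}
e^{2u_0}=1-b^2/z^2,\qquad W_0=b/z,\qquad z>b>0 .
\label{axisdata}
\end{equation}
In the first two equations of (\ref{sys}) the coefficient of $\rho^{2n}$ appears multiplied by $4n^2$, so these data determine the solution.

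To see that the solution exists, introduce spheroidal coordinates by $\rho^2=(R^2-b^2)(1-Y^2)$ and $z=RY$, and let $D=R^2-b^2Y^2$. For a function $f(R)$ and any function $v$,
\[
|\nabla f|^2=\frac{R^2-b^2}{D}f'^2,\qquad \frac{f_z}{z}=\frac{R^2-b^2}{RD}f',\qquad
\frac1\rho\nabla\cdot(\rho v\nabla f)=\frac1D\,\partial_R\big[(R^2-b^2)vf'\big].
\]
Now take
\begin{equation}
e^{2\sigma}=e^u=\sqrt{1-b^2/R^2},\qquad W=b/R .
\label{sol}
\end{equation}
Then $(R^2-b^2)zu'=b^2Y$, $(R^2-b^2)e^{-2u}W'=-b$ and $e^{-2u}W'^2=u'/R$. These three identities give the three equations (\ref{sys}) with $k=1$.

\subsection{The static bulk}
\label{secB}

We now drop the identification of metric functions and ask whether $g$ can be the metric induced on a submanifold, as in the induced-matter reading of STM gravity.

A \emph{symmetric embedding in a static bulk} is a smooth isometric embedding in a Lorentzian manifold $(\mathbb V_d,\hat g)$, of dimension $d$, with the following properties:
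\begin{itemize}
\item $\hat R_{AB}=\lambda_d\,\hat g_{AB}$ for some constant $\lambda_d$;
\item $\mathbb V_d$ has a timelike, hypersurface orthogonal Killing vector $T$;
\item $\xi$ and $\eta$ are restrictions of Killing vectors $\hat\xi$ and $\hat\eta$ of $\mathbb V_d$, and $T,\hat\xi,\hat\eta$ commute.
\end{itemize}
The bulk metric is not assumed to be diagonal.

In this subsection and the next two we suppose that a rotating $\mathbb V_4$ has such an embedding with $d=5$, and we work towards a contradiction. By Lemma 1 we may restrict attention to a small neighbourhood of an axis point $p$ at which $\xi$ is timelike and $\Omega_\zeta\neq0$.

Near $p$ we have $\hat g=-V^2ds^2+h$, where $T=\partial_s$ and $h$ is Riemannian. The vectors $\hat\xi$ and $\hat\eta$ preserve $V$ and $ds$, so $\hat\xi(s)$ and $\hat\eta(s)$ are constants. The second constant is zero because $\hat\eta(p)=0$. The first is not, because two timelike vectors cannot be orthogonal, and we rescale $T$ to make it 1. On $\mathbb V_4$ we then have
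\begin{equation}
s=t+\psi,\qquad h|_{\mathbb V_4}=g+V^2(dt+d\psi)^2,
\label{graph}
\end{equation}
where $\psi$ and $V$ are functions on the space of orbits. The form $h|_{\mathbb V_4}$ is positive semidefinite, and it is definite exactly where $T$ is transverse to $\mathbb V_4$.

\medskip
\noindent{\bf Lemma 2.} {\it $T$ is not tangent to $\mathbb V_4$ on any open set.}

\noindent{\bf Proof:} On such a set, away from the axis, $T$ would be a Killing vector of $g$ commuting with $\xi$ and $\eta$. It would then annihilate $y$ and $\Omega$, so by Lemma 1 it would be tangent to the orbits. Being orthogonal to $\eta$, it would equal $f(\xi+\Omega\eta)$ for an invariant function $f\neq0$. Killing's equation gives $df=d(f\Omega)=0$, which contradicts $d\Omega\ne0$. \hfill$\Box$

\medskip
Where $T$ is transverse, its flow carries the coordinates of $\mathbb V_4$ to the bulk. Completing the square in (\ref{graph}), we find
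\begin{equation}
\begin{gathered}
h=L^2(dt+A)^2+X(d\varphi-\Omega\,dt)^2+\tilde q,\\
L^2=V^2-N^2>0,\qquad A=\frac{V^2}{L^2}\,d\psi,\qquad \tilde q=q-\frac{V^2N^2}{L^2}\,d\psi^2 .
\end{gathered}
\label{square}
\end{equation}

We use the circularity theorem in its higher-dimensional form \cite{ER}: if an Einstein space of dimension $d$ has $d-2$ commuting Killing vectors and one of them vanishes at a point, then the 2-planes orthogonal to the orbits are integrable. Here these planes are the common kernel of $ds$, $dt+A$ and $d\varphi+\Omega A$. Hence
\begin{equation}
dA=0,\qquad d(\Omega A)=0 .
\label{closed}
\end{equation}
We may therefore absorb $A$ into $dt$ and $\Omega A$ into $d\varphi$. The bulk then takes the form (\ref{g5}), with the same $X$ and $\Omega$ as $\mathbb V_4$, and both (\ref{eq4}) and (\ref{eq5}) hold. From now on we write
\[
\theta=N^2/V^2,\qquad 1-\theta=L^2/V^2 .
\]

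\subsection{The function $\psi$}
\label{secpsi}

We show that $\psi$ is constant. The proof rests on the following algebraic fact, which uses a standard Wronskian device.

\medskip
\noindent{\bf Lemma 3.} {\it On a rectangle with coordinates $(\Omega,\chi)$, let $H=c(\chi)-\Omega$, with $c$ analytic and non-constant. Let $B$ and $\tilde B$ be sums of products $a_i(\Omega)b_i(\chi)$ of analytic functions. Suppose that $\tilde B\not\equiv0$ has at most three terms. Then there are no analytic functions $F_1,F_2$ such that}
\begin{equation}
\tilde B^2=F_1(\Omega)F_2(\chi)\,H^3B^3 .
\label{func}
\end{equation}

\noindent{\bf Proof:} Let $\mathcal R$ be the ring of finite sums $\sum a_i(\Omega)b_i(\chi)$, where $a_i$ and $b_i$ are quotients of analytic functions. It is closed under $\partial_\Omega$, and every non-zero function of one variable is invertible in it.

The element $H$ is not invertible. Indeed, the functions $\Omega\mapsto1/(c-\Omega)$ are linearly independent for distinct values of $c$, so they cannot all lie in the span of finitely many $a_i$. Choose a maximal ideal $\mathfrak m$ containing $H$, and let $[f]$ denote the class of $f$ in the field $\mathbb K=\mathcal R/\mathfrak m$. By the Leibniz rule,
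\[
\Theta(f)=\sum_{n\ge0}\frac{[\partial_\Omega^nf]}{n!}\,x^n
\]
defines a ring homomorphism from $\mathcal R$ to the formal series $\mathbb K[[x]]$, and $\Theta(H)=-x$.

Suppose that (\ref{func}) holds. Then $F_1F_2$ is invertible, so the orders of vanishing at $x=0$ satisfy
\[
2\,\mathrm{ord}\,\Theta(\tilde B)=3+3\,\mathrm{ord}\,\Theta(B).
\]
By parity $\mathrm{ord}\,\Theta(B)$ is not zero. Thus $\mathrm{ord}\,\Theta(\tilde B)\geq3$, possibly infinite, which means that $\tilde B$, $\partial_\Omega\tilde B$ and $\partial^2_\Omega\tilde B$ belong to $\mathfrak m$.

Write $\tilde B=\sum_{i=1}^na_ib_i$ with $n\le3$ minimal. The $a_i$ are then linearly independent and $b_1\not\equiv0$. Since the $a_i$ are analytic, their Wronskian $\mathcal W$ is not identically zero. Cramer's rule expresses $\mathcal Wb_1$ as a combination of $\tilde B,\dots,\partial_\Omega^{n-1}\tilde B$ with coefficients in $\mathcal R$. So the invertible element $\mathcal Wb_1$ lies in $\mathfrak m$, which is impossible. \hfill$\Box$

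\medskip
Suppose now that $d\psi\not\equiv0$. By Lemma 2 there is an open set, away from the axis, where $d\psi\neq0$ and $T$ is transverse. We shrink this set when needed. By (\ref{closed}), both $\psi$ and $\theta$ are functions of $\Omega$ alone there.

The equations for $\Omega$ in (\ref{eq4}) and (\ref{eq5}) provide potentials $\chi$ and $\tilde\chi$ with
\[
d\chi=\frac Jy\star d\Omega,\qquad d\tilde\chi=\frac P{\tilde y}\,\tilde\star\,d\Omega .
\]
The coordinates $(\Omega,\chi)$ are orthogonal for $q$. They are also orthogonal for $\tilde q$, because $\tilde q-q$ is a multiple of $d\Omega^2$. It follows that $\tilde\chi$ is a function of $\chi$ with non-zero derivative. In these coordinates
\[
\mathcal D_4f=\frac{|\nabla\Omega|^2}{y}\Big[\partial_\Omega(yf_\Omega)+\partial_\chi\Big(\frac{J^2}{y}f_\chi\Big)\Big],
\]
and $\mathcal D_5$ has the same form with $\tilde\nabla,\tilde y,P,\tilde\chi$ in place of $\nabla,y,J,\chi$.

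We apply these operators to $\ln y$, $\ln\tilde y$ and $\ell(\Omega)\equiv\ln(L^2/V^2)$. The cosmological constants cancel, and we obtain
\begin{equation}
y_{\Omega\Omega}+\partial_\chi\frac{J^2y_\chi}{y^2}=2,\qquad
\tilde y_{\Omega\Omega}+\partial_{\tilde\chi}\frac{P^2\tilde y_{\tilde\chi}}{\tilde y^2}=-2,\qquad
\partial_\Omega(\tilde y\,\ell')=-1 .
\label{hodo}
\end{equation}
The last equation gives $\tilde y\,\ell'=c(\chi)-\Omega\equiv H$, and we may assume $H\neq0$. Since $y/\tilde y=e^{-\ell}-1$,
\begin{equation}
y=\alpha(\Omega)H,\qquad \tilde y=\tilde\alpha(\Omega)H,\qquad \alpha=\frac{e^{-\ell}-1}{\ell'},\qquad\tilde\alpha=\frac1{\ell'} .
\label{yH}
\end{equation}
By Lemma 1, $c_\chi\neq0$. Define the non-vanishing functions
\[
B=\frac{J^2c_\chi}{\alpha H^2},\qquad \tilde B=\frac{P^2c_{\tilde\chi}}{\tilde\alpha H^2}.
\]
The first two equations of (\ref{hodo}) become
\begin{equation}
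B_\chi=2+(\Omega\alpha)''-\alpha''c,\qquad \tilde B_{\tilde\chi}=-2+(\Omega\tilde\alpha)''-\tilde\alpha''c .
\label{Beq}
\end{equation}
Integrating at fixed $\Omega$ shows that each of $B$ and $\tilde B$ is a sum of three products of a function of $\Omega$ and a function of $\chi$.

On the other hand, $P^2=V^2L^2X$ and $N^4=J^2y$ give $P^4=(1-\theta)^2\theta^{-4}J^6y$. In terms of $B$ and $\tilde B$ this is exactly (\ref{func}), with
\[
F_1=\frac{(1-\theta)^2\alpha^4}{\theta^4\tilde\alpha^2},\qquad F_2=\frac{c_{\tilde\chi}^2}{c_\chi^3}.
\]

It remains to check analyticity, since the embedding was only assumed to be smooth. The functions $y$ and $J$ are analytic in $(\Omega,\chi)$. Subtracting $y=\alpha H$ at two values of $\chi$ shows that $\alpha$ is analytic, and then so is $c$. By (\ref{yH}), $\ell$ solves an analytic ordinary differential equation, so $\ell$, $\theta$, $\tilde\alpha$ and $P$ are analytic. Finally, at fixed $\Omega$ the second equation of (\ref{Beq}) is a regular linear differential equation for $(d\chi/d\tilde\chi)^2$ with analytic coefficients. Thus $\tilde\chi$ is analytic as well.

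Lemma 3 now gives a contradiction. Hence \emph{$\psi$ is constant}, and we set $\psi=0$.

\subsection{The metric function $V$}
\label{secV}

With $\psi=0$ we have $\tilde q=q$, and $L^2=V^2-N^2\ge0$ is smooth up to the axis. The vector $T$ is transverse exactly where $L>0$.

We first show that $L$ cannot vanish on a segment of the axis. The Killing vector $Z=\hat\xi-T$ is orthogonal to $T$, and its squared norm on $\mathbb V_4$ is $L^2+X\Omega^2$. It would therefore vanish on that segment, as $\hat\eta$ does. At a point of the segment, the skew endomorphisms $\hat\nabla Z$ and $\hat\nabla\hat\eta\ne0$ would commute and would annihilate both $T$ and $\partial_\zeta$. They would thus be commuting elements of $\mathfrak{so}(3)$, and so proportional. A Killing vector is determined by its value and first derivative at a point, so $Z$ would be a constant multiple of $\hat\eta$. Then $T$ would be tangent to $\mathbb V_4$, against Lemma 2.

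After moving $p$ slightly along the axis, we may therefore assume $L>0$. Put
\[
n=\frac PJ=\frac{VL}{N},\qquad j=\ln\frac LN,\qquad\text{so that}\qquad \theta=\frac1{1+e^{2j}},\qquad \mathcal D_5f=\mathcal D_4f+\nabla\ln n\cdot\nabla f .
\]
Comparing the equations for $X$ and for $\Omega$ in (\ref{eq4}) and (\ref{eq5}) gives
\begin{align}
\nabla\ln n\cdot\nabla\ln X&=2(\lambda_4-\lambda_5)+\Big(\frac1y+\frac1{\tilde y}\Big)|\nabla\Omega|^2,\label{c1}\\
\nabla\Omega\cdot\nabla(\ln V-j)&=0.\label{c2}
\end{align}
The relation $V^2=L^2+N^2$ implies
\[
\mathcal D_5\ln V=(1-\theta)\,\mathcal D_5\ln L+\theta\,\mathcal D_5\ln N+2\theta(1-\theta)|\nabla j|^2 .
\]
We insert (\ref{eq4}) and (\ref{eq5}). The terms in $|\nabla\Omega|^2$ cancel because $(1-\theta)/\tilde y=\theta/y$, and we are left with
\begin{equation}
\nabla\ln n\cdot\nabla\ln N+2(1-\theta)|\nabla j|^2=\lambda_4-\lambda_5 .
\label{c3}
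\end{equation}

One more relation comes from the Gauss equation. For a timelike hypersurface of $\mathbb V_d$ with scalar curvature $\mathsf R$ and extrinsic curvature $K$, it states that
\begin{equation}
\mathsf R-(\mathrm{tr}K)^2+K_{\alpha\beta}K^{\alpha\beta}=(d-2)\lambda_d .
\label{gauss}
\end{equation}
Setting $s=t+\mu$, the bulk metric becomes $g-V^2(2\,dt\,d\mu+d\mu^2)$. With respect to $\mu$ it has lapse $n$ and shift $\beta=\theta^{-1}(\xi+\Omega\eta)$. The tensor $K=-\mathcal L_\beta g/(2n)$ has only mixed components between the orbits and their orthogonal planes. It is therefore traceless, and
\[
2n^2K_{\alpha\beta}K^{\alpha\beta}=X\theta^{-2}|\nabla\Omega|^2-N^2|\nabla\theta^{-1}|^2 .
\]
Equation (\ref{gauss}) then reads
\begin{equation}
\frac12\Big(\frac1y+\frac1{\tilde y}\Big)|\nabla\Omega|^2-2(1-\theta)|\nabla j|^2=3\lambda_5-4\lambda_4 .
\label{c4}
\end{equation}

We evaluate (\ref{c2}), (\ref{c3}) and (\ref{c4}) on the axis. There $1/y=1/\tilde y=0$, and all the gradients involved are tangent to the axis. Let a prime denote $d/d\zeta$. Since $\Omega'\neq0$, equation (\ref{c2}) gives $(\ln V)'=j'$. Together with $(\ln V)'=(\ln N)'+(1-\theta)j'$, this yields $(\ln N)'=\theta j'$ and $(\ln n)'=2j'$. Equations (\ref{c3}) and (\ref{c4}) reduce to
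\[
2j'^2=\lambda_4-\lambda_5,\qquad 2(1-\theta)j'^2=4\lambda_4-3\lambda_5 .
\]
If $j'\neq0$, these make $\theta$ constant and hence $j$ constant, which is absurd. So $j'=0$. It follows that $\lambda_4=\lambda_5=0$, and that $n$ equals a constant $n_0$ on the axis.

By the trace of (\ref{block}), $J$ and $P$ are now harmonic for $q$. The harmonic function $P-n_0J=(n-n_0)J$ is $O(r^3)$. It has zero Cauchy data on the axis and so vanishes identically. Thus $n$ is constant, and (\ref{c1}) gives $\nabla\Omega=0$. This contradicts the choice of $p$.

\subsection{The sixth dimension}
\label{sec6}

We use the Cauchy-Kovalevskaya step of the Campbell-Magaard theorem in the following form \cite{DR}. Let $\bar g$ be an analytic Lorentzian metric on a 5-manifold $\mathcal N$. Let $K$ be an analytic symmetric tensor satisfying
\begin{equation}
\mathrm{div}K=d\,\mathrm{tr}K,\qquad \mathsf R(\bar g)-(\mathrm{tr}K)^2+K_{AB}K^{AB}=4\lambda_6 .
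\label{constr}
\end{equation}
Then near each point there is a unique analytic Einstein metric $d\mu^2+\bar g_\mu$, with constant $\lambda_6$, such that $\bar g_\mu=\bar g$ and $\partial_\mu\bar g_\mu=2K$ at $\mu=0$.

By uniqueness, these local metrics patch together on a neighbourhood of $\mathcal N\times\{0\}$ in $\mathcal N\times\mathbb R$, and every symmetry of $(\bar g,K)$ extends to an isometry. Suppose in particular that the data are invariant under translations and reflections of a time coordinate $s$. Then $T=\partial_s$ is a Killing vector of the bulk, it is orthogonal to the surfaces of constant $s$, and it is timelike near $\mathcal N$. It is therefore enough to solve (\ref{constr}) globally with these symmetries.

Let $\mathbb V_4=\mathbb R\times\Sigma$ carry the metric (\ref{g4}) with $N>0$. The Riemannian manifold $\Sigma$, with metric $Xd\varphi^2+q$, includes the axis. On $\mathcal N=\mathbb R\times\mathbb V_4$ we take
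\begin{align}
\bar g&=-2N^2ds^2+N^2dt^2+X(d\varphi-\Omega\,dt)^2+q,\label{data1}\\
K&=C\,\bar g+f\,N^2(2\,ds^2+dt^2),\label{data2}
\end{align}
where $C$ is a constant and $f$ is a function on the space of orbits. The hypersurface $s=t$ of $\mathcal N$ has exactly the metric $g$.

The first constraint holds for every $f$. To see this, introduce the unit vectors $e_0=\partial_s/(\sqrt2N)$ and $e_1=(\partial_t+\Omega\partial_\varphi)/N$. With raised indices, $K-C\bar g=f(e_0\otimes e_0+e_1\otimes e_1)$, which is traceless because $e_0$ is timelike and $e_1$ is spacelike. Both vectors have zero divergence and annihilate $f$. Moreover $\bar\nabla_{e_0}e_0=\nabla\ln N=-\bar\nabla_{e_1}e_1$. Hence $\mathrm{div}K=0$ and $\mathrm{tr}K=5C$.

For the second constraint, let $\mathsf R_\Sigma$ and $\triangle_\Sigma$ be the scalar curvature and the Laplacian of $\Sigma$, and put $I=|\nabla\Omega|^2/(2y)$. The standard formulas for warped and Kaluza-Klein metrics give
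\begin{align*}
4\lambda_4=\mathsf R(g)&=\mathsf R_\Sigma-\frac{2\triangle_\Sigma N}{N}+I,\\
\mathsf R(\bar g)&=\mathsf R_\Sigma-\frac{4\triangle_\Sigma N}{N}-2|\nabla\ln N|^2-I .
\end{align*}
By (\ref{eq4}), $\triangle_\Sigma N/N=I-\lambda_4$. Therefore
\[
\mathsf R(\bar g)=6\lambda_4-2\,\frac{|\nabla N|^2+X|\nabla\Omega|^2}{N^2}.
\]
Since $(\mathrm{tr}K)^2-K_{AB}K^{AB}=20C^2-2f^2$, the second constraint is solved by
\begin{equation}
f=\left(\frac{|\nabla N|^2+X|\nabla\Omega|^2}{N^2}+10C^2+2\lambda_6-3\lambda_4\right)^{1/2}.
\label{f}
\end{equation}
If $10C^2>3\lambda_4-2\lambda_6$, this function is positive and analytic on the whole of $\Sigma$.

A second choice of data allows horizons to be crossed. Let $\tau$ be an analytic function on $\mathbb V_4$ with $g^{-1}(d\tau,d\tau)<-1$, so that $h=g+d\tau^2$ is Riemannian. Take
\[
\bar g=h-ds^2,\qquad K=v\,h-(C-3v)\,ds^2,
\]
where $v$ is a function on $\mathbb V_4$. The hypersurface $s=\tau$ has the metric $g$. We have $\mathrm{tr}K=C+v$ and $\mathrm{div}K=dv$, so the first constraint holds. The second is $12v^2-8Cv+\mathsf R(h)=4\lambda_6$, with solution
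\begin{equation}
v=\frac13\Big(C-\sqrt{C^2+3\lambda_6-\tfrac34\mathsf R(h)}\,\Big).
\label{v}
\end{equation}
This is real and analytic for large $C$, provided that $\mathsf R(h)$ is bounded above.

\section{The theorems}

\subsection{Theorem 1}

{\it Let a rotating vacuum metric (\ref{HP4}) be identified with a Ricci-flat metric (\ref{HP5}), with the same $\sigma$ and with $J=E$, near a point of a regular axis at which $\phi\ne0$. Then, up to the normalizations of Section~\ref{secW}, $\phi=z$ and the solution is (\ref{sol}). Conversely, (\ref{sol}) admits this identification. The Kerr metric with $Ma\neq0$ is not obtained, either from the vacuum equations or with the sign printed in \cite{HP}.}

\medskip
\noindent{\bf Proof:} Section~\ref{secW} shows that a rotating solution has $\phi=z$ and the axis data (\ref{axisdata}), that these data determine it, and that (\ref{sol}) solves (\ref{sys}). The remaining field equations give $\Gamma$ and $\gamma$ by quadratures, whose integrability conditions are contained in (\ref{sys}) \cite{ER}. We then set $\Lambda=\Gamma-\gamma$.

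By (\ref{factor}), the restriction of $\Omega$ to the axis is proportional to $z^{-2}$ for $k=1$ and to $z^{-2/3}$ for $k=-1$. For Kerr it is $2Ma\,r_{B}/(r_{B}^2+a^2)^2$ up to an additive constant, where the Boyer-Lindquist radius $r_B$ is an affine function of $z$. This is of neither form. \hfill$\Box$

\medskip
The solution (\ref{sol}) satisfies $e^{4\sigma}+W^2=1$, so it belongs to Papapetrou's known class \cite{papa}. What is new here is its uniqueness. Since $e^{2\sigma}=1+O(R^{-2})$ and $W=b/R$, it has zero mass and non-zero NUT charge.

\subsection{Theorem 2}

{\it Let $\mathbb V_4$ be a stationary and axisymmetric Einstein space-time. Suppose that a neighbourhood of an axis point at which $\xi$ is timelike has a symmetric embedding in a static bulk of dimension five. Then $\mathbb V_4$ does not rotate. This holds for all values of $\lambda_4$ and $\lambda_5$.}

\medskip
\noindent{\bf Proof:} Suppose that $\mathbb V_4$ rotates. By Section~\ref{secB} it is a graph $s=t+\psi$ in the bulk. Section~\ref{secpsi} shows that $\psi$ must be constant, and Section~\ref{secV} shows that a constant $\psi$ is impossible. \hfill$\Box$

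\medskip
The obstruction is nonlinear in the rotation. Consider the two metrics
\[
h_\pm=\pm dt^2+\sum_{i=1}^3(dx^i+\beta^idt)^2,\qquad \beta=\sqrt{\frac{2M}{|x|}}\;\partial_{|x|}-\frac{2S}{|x|^3}\,\partial_\varphi .
\]
Here $h_-$ is the Lense-Thirring metric with angular momentum $S$ in Painlev\'e-Gullstrand form \cite{baines}, and its Ricci tensor is $O(S^2)$. The slices are flat and the lapse is constant. By the $3+1$ equations, the Ricci components of $h_+$ and $h_-$ in the frame $(\partial_t-\beta,\partial_i)$ therefore agree up to sign. So the static metric $-2ds^2+h_+$ is a vacuum solution to first order in $S$, and it induces $h_-$ on $s=t$. One extra dimension does produce slow rotation, but Theorem 2 shows that this cannot be made exact.

The Lorentzian signature of the bulk is needed. With two times, the product $g-d\mu^2$ of any vacuum metric with a line is trivially static along $\partial_\mu$.

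\subsection{Theorem 3}

{\it Fix any constant $\lambda_6$.}

{\it i) Every Einstein space-time $\mathbb R\times\Sigma$ of the form (\ref{g4}) with $N>0$ has a global symmetric embedding in a static bulk of dimension six with constant $\lambda_6$. If it is stationary and axisymmetric and it rotates, six is the least dimension in which a symmetric embedding exists, even locally near an axis point at which $\xi$ is timelike.}

{\it ii) Let an analytic 4-D space-time have an analytic function $\tau$ such that $g^{-1}(d\tau,d\tau)<-1$ and $\mathsf R(g+d\tau^2)$ is bounded above. Then it embeds globally in a static 6-D Einstein space with constant $\lambda_6$. In particular, the region $r_B>r_0$ of the ingoing Kerr space-time has a symmetric embedding for every $r_0>0$, across the horizons it contains.}

\medskip
\noindent{\bf Proof:} {\it i)} The data (\ref{data1}), (\ref{data2}) and (\ref{f}) solve (\ref{constr}). They are invariant under translations of $s$, $t$ and $\varphi$, and under $s\to-s$. By Section~\ref{sec6} they generate a static Einstein bulk, in which $\mathbb V_4$ is the submanifold $\mu=0$, $s=t$. The required extensions are $\hat\xi=\partial_t+\partial_s$ and $\hat\eta=\partial_\varphi$. For a rotating solution, dimension five is excluded by Theorem 2. Dimension four is excluded by the proof of Lemma 2, since $T$ would be tangent everywhere.

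{\it ii)} We use the second set of data in Section~\ref{sec6}, with $v$ given by (\ref{v}). For Kerr with $M>0$, the Kerr-Schild time $t_*$ satisfies $g^{-1}(dt_*,dt_*)\le-1$ for $r_B>0$, and we take $\tau=2t_*$. The function $\mathsf R(g+d\tau^2)$ is independent of $t_*$, is continuous for $r_B\ge r_0$, and tends to zero at infinity. It is therefore bounded. The Killing vectors extend as $\hat\xi=\xi+2\partial_s$ and $\hat\eta=\eta$. \hfill$\Box$

\medskip
Part {\it i)} covers the whole exterior of a Kerr or Kerr--anti-de Sitter black hole, ergoregion included. It also covers the region between the event and cosmological horizons of Kerr--de Sitter.

\section{Conclusions}

The results obtained can be summarized as follows:

$\bullet$ Among solutions with a regular axis, the identification of metric functions proposed in \cite{HP} produces exactly one rotating vacuum solution up to scale. It is therefore not a general method of generating rotation.

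$\bullet$ A static 5-D Einstein space cannot induce a rotating stationary and axisymmetric Einstein metric through a symmetric embedding, although it can do so to first order in the angular momentum.

$\bullet$ A static 6-D Einstein space induces every such metric, exactly and globally on the region $N>0$, with the Cauchy data (\ref{data1}), (\ref{data2}) and (\ref{f}).

\medskip
In the 6-D bulk, $\Omega$ is an off-diagonal component of the spatial metric, which couples the two spacelike directions $t$ and $\varphi$. The submanifold $s=t$ moves through this static geometry with speed $1/\sqrt2$, and the motion turns that component into frame dragging. The remaining direction $\mu$ supplies the extrinsic curvature needed to make the bulk an Einstein space.

Two questions are left open. Theorem 2 says nothing about embeddings that break the symmetries of $\mathbb V_4$, or whose extended symmetries fail to commute with $T$. The bulks of Theorem 3 are neighbourhoods of the hypersurface $\mu=0$, and we do not know whether they can be chosen complete.

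\end{document}
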